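\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathsf{GL}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Prv}{\mathsf{Pr}}
\newcommand{\LA}{\mathcal{L}[A]}
\newcommand{\HGL}{\mathcal{H}\GL[A]}
\newcommand{\SGL}{\mathcal{S}\GL^{\infty}_{\omega_1}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\title{A short proof of the bounds on infinitary provability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mojtahedi, Pakhomov and Sold\`a placed the provability logics of certain infinitary set theories between two calculi for infinitary $\GL$: a Hilbert-style system and a non-well-founded nested sequent system. We give a short proof of this theorem, including the Kripke completeness of the sequent system. The Solovay function on the ordinals is replaced by a finite path through a Kripke model. The termination of the path is derived by the infinitary disjunction rule, so the theory need not know that the model is well-founded. Self-reference and $\Sigma$-completeness are needed for finitary formulas only. We also show that the countability hypothesis of the theorem has to be understood in the sense of $L$.
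\end{abstract}

\section{Introduction}

The modal logic $\GL$ has two classical descriptions. It is the logic of transitive conversely well-founded Kripke frames \citep{Seg}, and it is the logic of formalized provability in Peano Arithmetic \citep{Sol}. Solovay derived the second description from the first by means of a self-referential function that climbs through a finite Kripke model.

\citet{MPS} studied both descriptions for modal languages with infinite conjunctions and disjunctions. They introduced a non-well-founded nested sequent calculus $\SGL$ and proved it sound and complete for transitive conversely well-founded frames. They then interpreted $\Box$ as provability in an infinitary extension $\T$ of Kripke--Platek set theory $\KP$ over an admissible set $A$. Their main result (Theorems 4.27 and 5.11 there) concerns $A=L_\alpha$ with $\alpha$ countable and stable, and $\Sigma[A]$-sound theories $\T$ containing $V=L$. It says that for every modal formula $B\in A$,
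\[
\HGL\vdash B\quad\Longrightarrow\quad \T\vdash B^*\text{ for all interpretations }(\cdot)^*\quad\Longrightarrow\quad\SGL\vdash B,
\]
where $\HGL$ is the Hilbert-style version of infinitary $\GL$.

Their proof, the only one we know of, lets Solovay's function run through all the ordinals. The function is defined with a truth predicate and a diagonal lemma for infinitary formulas, and is shown to be total and monotone by transfinite induction in $\T$. A ranking of the model is constructed in $A$ so that $\T$ can pass limit stages and prove convergence. Finally, a second copy of the function is analyzed in the metatheory.

In the present paper we do without all of these steps. From a world $u$ we move to the first successor of $u$ that is provably not the end of our path, and we start the search afresh after each move. The path is then a finite sequence, with no limit stages. That it ends is a derivation in $\T$ which we assemble from outside, by one application of the disjunction rule for each world. The unprovability of $B^*$ follows from a single use of $\Sigma[A]$-soundness. Both fixed points that we need are finitary formulas with constants. We take the definitions from \citet{MPS}, but none of their results. We assume only the basic theory of $\KP$ \citep{Bar} and L\'evy--Shoenfield absoluteness, on which their proof also rests.

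Several ingredients have a history. The sentences attached to the worlds and the induction on modal formulas are Solovay's; see also \citet{Boo}. The closest precedent is \citet{JJM}, who replaced Solovay's function by comparisons of least proofs, for finite frames in arithmetic. What we add is that such a construction handles infinite frames with no transfinite machinery inside the theory. Self-referential finite sequences also appear in \citet{FJ} for the $\omega$-rule and in \citet{HW} for end extensions of models of set theory. The other proofs of Solovay's theorem by \citet{Pak} and \citet{BS} deal with finite trees in arithmetic. Section~\ref{sec:modal} is a streamlined form of the proof search in \citet{MPS}, a method going back to \citet{Sch} and \citet{Tait}.

One hypothesis needs a comment. In \citet{MPS}, countability and stability of $\alpha$ serve to reflect $\Sigma_1$ statements with parameters in $L_\alpha$ from $V$ to $L_\alpha$. For a countable stable $\alpha$ this is possible exactly when $\alpha\le\omega_1^L$, which is automatic if $\omega_1^L=\omega_1$. We prove the theorem for all stable $\alpha\le\omega_1^L$. No true case is lost: the appendix shows that the statement fails for every countable stable $\alpha>\omega_1^L$.

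\section{The infinitary modal calculus}\label{sec:modal}

In this section we prove soundness and completeness for $\SGL$. Read upwards, its rules only add material to a sequent. Hence a rule that is applicable stays applicable, and proof search can work through a fixed list.

\subsection{Nested sequents and inference rules}

Formulas are built from literals $p,\bar p$ by $\Box$, $\lozenge$, and conjunctions and disjunctions of countable sets. A \emph{nested sequent} is a finite multiset of formulas and of brackets $[\Delta]$, where $\Delta$ is a non-empty nested sequent. We view it as a finite tree of \emph{places}: the root is the whole sequent, and the children of a place are the brackets immediately inside it. We write $x:C$ if the formula $C$ stands at the place $x$.

Each premise of a rule consists of the conclusion and the additions listed below.
\begin{center}
\begin{tabular}{c|l|l}
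Rule & The conclusion has & Premises\\ \hline
$\neg$ & $x:p$ and $x:\bar p$ & none\\
$\wedge$ & $x:\bigwedge X$ & one for each $C\in X$, adding $x:C$\\
$\vee$ & $x:\bigvee X$, with $C\in X$ & one, adding $x:C$\\
$\lozenge$ & $x:\lozenge C$, with $y$ a child of $x$ & one, adding $y:C$ and $y:\lozenge C$\\
$\Box$ & $x:\Box C$ & one, adding a new child $y$ of $x$ with $y:C$
\end{tabular}
\end{center}

\begin{definition}
An \emph{$\SGL$-proof} is a possibly non-well-founded tree of rule applications, whose leaves are applications without premises, and in which every infinite branch contains an infinite sequence of $\Box$-rules, each acting at the place created by the previous one or at a descendant of that place.
\end{definition}

The sequents on a branch increase, so their union is a tree of places labelled by formulas. All but finitely many of these places were created by $\Box$-rules. Thus the condition on an infinite branch says exactly that its union has an infinite path.

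\subsection{Kripke semantics and soundness}

A \emph{$\GL$-model} is a triple $\mathcal K=(W,\sqsubset,E)$, where $\sqsubset$ is a transitive conversely well-founded relation on $W$, and $E$ is the set of pairs $\langle w,p\rangle$ such that $p$ is true at $w$. Satisfaction is defined as usual, reading sequents as disjunctions and brackets as $\Box$. Thus $\Gamma$ fails at some world of $\mathcal K$ iff it has a \emph{refutation} in $\mathcal K$: a map $f$ from places to worlds such that $f(x)\sqsubset f(y)$ whenever $y$ is a child of $x$, and $f(x)\not\models C$ whenever $x:C$.

\begin{theorem}\label{thm:sound}
If $\SGL\vdash\Gamma$, then $\Gamma$ holds at every world of every $\GL$-model.
\end{theorem}
\begin{proof}
A refutation $f$ of the conclusion of a rule extends to a refutation of some premise. Indeed, the conclusion of $\neg$ has no refutation, and the case $\vee$ is immediate. For $\wedge$ choose a false conjunct, for $\lozenge$ use transitivity, and for $\Box$ send the new place to a successor of $f(x)$ where $C$ fails. So a refutation of $\Gamma$ extends along an infinite branch of the proof. It maps an infinite path in the union of this branch to an infinite $\sqsubset$-ascending sequence, which is impossible.
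\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thm:complete}
If $\SGL\nvdash\Gamma$, then $\Gamma$ fails at a world of a countable $\GL$-model.
\end{theorem}
\begin{proof}
Name places by natural numbers, giving each new place the least unused one. An \emph{instruction} is a rule together with a choice of the data in the middle column of the table, the formulas being subformulas of $\Gamma$. List the instructions as $I_0,I_1,\ldots$. Build a tree upwards from $\Gamma$: at each sequent, execute the first applicable instruction not yet executed on the way from the root, and stop if there is none.

This tree is not a proof. So it has a maximal branch, finite or infinite, on which no rule without premises is executed and whose union $H$ has no infinite path. Every instruction $I_k$ applicable to $H$ is executed on this branch. Otherwise, from some point on, the branch could not stop and could execute only $I_0,\ldots,I_{k-1}$, each at most once.

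Take the places of $H$ as worlds, let $x\sqsubset y$ mean that $y$ is a proper descendant of $x$, and make $p$ true at $x$ iff $x:\bar p$. This is a $\GL$-model. We show by induction on $C$ that $x:C$ implies $x\not\models C$. For literals this holds because $\neg$ is not applicable to $H$. If $x:\bigwedge X$, then $x:D$ for some $D\in X$, and if $x:\bigvee X$, then $x:D$ for all $D\in X$. If $x:\Box D$, then $y:D$ for some child $y$ of $x$. If $x:\lozenge D$, then $D$ and $\lozenge D$ stand at all children of $x$, and hence at all its proper descendants. In each case the induction hypothesis applies. So the identity map is a refutation of $\Gamma$.
\end{proof}

\section{Formalized provability over admissible sets}\label{sec:prov}

The goal of this section is the lower bound. An infinitary sentence enters the provability predicate only through a constant naming it. For this reason the derivability conditions reduce to one lemma about finitary formulas.

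Fix an admissible set $A$, that is, a transitive model of $\KP$. The language $\LA$ has $\in$, $=$ and a constant $\gn a$ for each $a\in A$. Its formulas are elements of $A$, formed by $\neg,\to,\forall,\exists$, and by $\bigwedge\Phi$ and $\bigvee\Phi$ for sets of formulas $\Phi\in A$. The \emph{$\Sigma[A]$-formulas} are generated from literals by conjunctions, disjunctions, bounded universal quantifiers and existential quantifiers. By a \emph{$\Sigma$-formula} we always mean a finitary one, possibly with constants. As usual, $\Sigma$-definable operations may occur in $\Sigma$-formulas, where they are eliminated in favour of their graphs.

\begin{definition}
An \emph{$A$-theory} $\T$ is a set of $\LA$-sentences that is $\Sigma$-definable over $A$. Its theorems are generated by the Hilbert calculus for first-order logic with equality, the axioms $\bigwedge\Phi\to\varphi$ and $\varphi\to\bigvee\Phi$ for $\varphi\in\Phi$, and the \emph{conjunction} and \emph{disjunction rules}
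\[
\frac{\psi\to\varphi\quad\text{for all }\varphi\in\Phi}{\psi\to\bigwedge\Phi}
\qquad\qquad
\frac{\varphi\to\psi\quad\text{for all }\varphi\in\Phi}{\bigvee\Phi\to\psi}.
\]
It is \emph{$\Sigma[A]$-sound} if all $\Sigma[A]$-sentences it proves are true in $A$. The theory $\KP[A]$ consists of $\KP$, the true sentences of the forms $\gn a\in\gn b$ and $\gn a\notin\gn b$, and the sentences
\begin{equation}\label{eq:diagram}
\forall y\,\Big(y\in\gn a\to\bigvee_{b\in a}y=\gn b\Big).
\end{equation}
\end{definition}

From now on $\T$ is an $A$-theory extending $\KP[A]$, and, as is customary, its defining formula lists the axioms of $\KP[A]$ explicitly. These axioms immediately give
\begin{equation}\label{eq:bounded}
\T\vdash\forall y\in\gn a\,\varphi(y)\leftrightarrow\bigwedge_{b\in a}\varphi(\gn b),
\qquad
\T\vdash\exists y\in\gn a\,\varphi(y)\leftrightarrow\bigvee_{b\in a}\varphi(\gn b).
\end{equation}

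The provability predicate $\Prv(x)$ is obtained by carrying out the inductive definition of theoremhood in $\KP$, with the universe in place of $A$. It is a $\Sigma$-formula, by Gandy's theorem that positive $\Sigma$ inductive definitions have $\Sigma$-definable least fixed points \citep[Sections III.5 and VI.2]{Bar}. We suppress the parameters in the definition of $\T$; inside $\T$ they are named by their constants. We use only the defining properties of $\Prv$: in $A$ it defines the theorems of $\T$, and $\KP$ proves that it contains the axioms and is closed under the rules. We abbreviate $\Prv(\gn\varphi)$ by $\Box\varphi$.

\begin{lemma}\label{lem:sigma}
Let $\sigma$ be a $\Sigma$-sentence.
\begin{enumerate}
\item If $A\models\sigma$, then $\T\vdash\sigma$.
\item $\T\vdash\sigma\to\Box\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show by induction on a $\Sigma$-formula $\sigma(\vec x)$ without constants that $\KP$ proves
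\begin{equation}\label{eq:sigma}
\text{for all $\vec a$, if $\sigma(\vec a)$, then the sentence $\sigma(\gn{\vec a})$ satisfies $\Prv$.}
\end{equation}
True instances of $\in$, $\notin$ and $=$ are instances of axioms. If $a\ne b$, then some $c$ belongs to exactly one of them, and the equality axioms give $\gn a\ne\gn b$. Conjunction, disjunction and $\exists$ are handled by the induction hypothesis and logic. If $\forall y\in a\,\tau(y)$ holds, then by the induction hypothesis $y=\gn b\to\tau(y)$ is provable for every $b\in a$. The disjunction rule and (\ref{eq:diagram}) then yield $\forall y\in\gn a\,\tau(y)$.

Reading (\ref{eq:sigma}) in $A$ gives item 1. In particular, for every $\Sigma$-operation $F$ of $\KP$,
\begin{equation}\label{eq:compute}
\T\vdash F(\gn{\vec a})=\gn{F(\vec a)}.
\end{equation}
Reading (\ref{eq:sigma}) in $\T$, and applying (\ref{eq:compute}) to substitution, gives item 2.
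\end{proof}

For self-reference we use G\"odel's substitution trick directly. Let $d$ be a total $\Sigma$-operation of $\KP$ such that, for formulas $\psi(z,x)$ in two fixed variables,
\[
d(\psi,a)=\psi(\gn\psi,\gn a).
\]
Inside the argument of $\Prv$, connectives denote the corresponding operations on formulas.

\begin{definition}
The modal language $\LA^\Box$ is generated from a class of propositional variables, $\Delta$-definable over $A$, by $\neg$, $\to$, $\Box$, and conjunctions and disjunctions of sets in $A$. The calculus $\HGL$ has the propositional axioms and rules above, including the infinitary ones, the rule of necessitation, and the axioms
\begin{align*}
&\Box(B\to C)\to(\Box B\to\Box C), &&\Box B\to\Box\Box B,\\
&\textstyle\bigwedge_{B\in X}\Box B\to\Box\bigwedge X\quad\text{(Barcan)}, &&\Box(\Box B\to B)\to\Box B\quad\text{(L\"ob)}.
\end{align*}
An \emph{interpretation} is a map $(\cdot)^*$ from $\LA^\Box$ to $\LA$-sentences that commutes with all Boolean connectives and satisfies $(\Box B)^*=\Prv(\gn{B^*})$.
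\end{definition}

\begin{theorem}\label{thm:lower}
If $\HGL\vdash B$, then $\T\vdash B^*$ for every interpretation $(\cdot)^*$.
\end{theorem}
\begin{proof}
Only the modal axioms and necessitation need checking. Necessitation and transitivity are the two items of Lemma~\ref{lem:sigma} for the $\Sigma$-sentence $\Box\varphi$. By (\ref{eq:compute}) and (\ref{eq:bounded}), the distribution axiom and Barcan's formula follow from the provable closure of $\Prv$ under modus ponens and the conjunction rule.

For L\"ob's axiom we use the fixed point usually attributed to Kreisel. Let $\psi(z,x)$ be $\Prv(d(z,x)\to x)$, and for a sentence $\varphi$ put $\theta=d(\psi,\varphi)$. This is a $\Sigma$-sentence, and $\T\vdash\theta\leftrightarrow\Box(\theta\to\varphi)$ by (\ref{eq:compute}). As $\T\vdash\theta\to\Box\theta$, we get $\T\vdash\theta\to\Box\varphi$, and so $\T\vdash(\Box\varphi\to\varphi)\to(\theta\to\varphi)$. Hence, in $\T$, the sentence $\Box(\Box\varphi\to\varphi)$ implies $\Box(\theta\to\varphi)$, then $\theta$, and then $\Box\varphi$.
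\end{proof}

\section{Solovay's construction by finite paths}\label{sec:solovay}

We obtain the upper bound in two steps. First we turn a countermodel that belongs to $A$ into an interpretation. Then we use stability to find such a countermodel.

\begin{theorem}\label{thm:embed}
Let $\T$ be a $\Sigma[A]$-sound $A$-theory extending $\KP[A]$. Suppose that, provably in $\T$, some $\Sigma$-formula defines a surjection $e$ from the ordinals onto the universe. If $B\in\LA^\Box$ fails at a world $t$ of a $\GL$-model $(W,\sqsubset,E)\in A$, then $\T\nvdash B^*$ for some interpretation $(\cdot)^*$.
\end{theorem}
\begin{proof}
Add a new point $r\in A$ below all of $W$. In formulas, $r$ and the extended relation $\sqsubset$ are named by their constants.

We first define a single move. Write the $\Sigma$-formula $u\sqsubset v\wedge\Prv(\neg d(z,v))$ in the $\KP$-equivalent form $\exists q\,\delta(z,u,v,q)$, with $\delta$ bounded. Let $N(z,u,v)$ say that, for some ordinal $\xi$, the value $e(\xi)$ is a pair $\langle v,q\rangle$ with $\delta(z,u,v,q)$, while no $e(\eta)$ with $\eta<\xi$ is a pair $\langle v',q'\rangle$ with $\delta(z,u,v',q')$. Since $e$ is total, $N$ is a $\Sigma$-formula, and $\T$ proves
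\begin{gather}
N(z,u,v)\to u\sqsubset v\wedge\Prv(\neg d(z,v)),\label{eq:N1}\\
u\sqsubset v\wedge\Prv(\neg d(z,v))\to\exists!\,w\;N(z,u,w).\label{eq:N2}
\end{gather}
In particular, $N$ is single-valued in its last argument.

A \emph{path} is a finite sequence $r=u_0,\ldots,u_n$, where $n\geq0$, with $N(z,u_i,u_{i+1})$ for all $i<n$. Let $P(z,x)$ be the $\Sigma$-formula saying that some path ends in $x$, and let
\[
S(z,x):=P(z,x)\wedge\neg\exists w\,N(z,x,w).
\]
Now fix $z=\gn S$, and for $u\in W\cup\{r\}$ define the sentences
\[
P_u:=P(\gn S,\gn u),\qquad S_u:=S(\gn S,\gn u),\qquad U_u:=\bigvee_{v\sqsupset u}S_v.
\]
They say that we reach $u$, that we stop at $u$, and that we stop above $u$. These families of sentences belong to $A$ by $\Sigma$-replacement. Since $d(S,v)=S_v$, equation (\ref{eq:compute}) shows that the condition $\Prv(\neg d(\gn S,\gn v))$ in (\ref{eq:N1}) and (\ref{eq:N2}) is equivalent in $\T$ to $\Box\neg S_v$.

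\begin{claim}
For all $u,v\in W\cup\{r\}$, the theory $\T$ proves:
\begin{enumerate}
\item[(a)] $S_u\to\neg S_v$, if $u\ne v$;
\item[(b)] $S_u\to\neg\Box\neg S_v$, if $u\sqsubset v$;
\item[(c)] $P_u\to S_u\vee U_u$;
\item[(d)] $S_u\to\Box U_u$, if $u\ne r$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of the claim]
(a) Reason in $\T$. As $N$ is single-valued, any two paths agree wherever both are defined, by induction on the index. So two paths that cannot be extended have the same end.

(b) This is immediate from (\ref{eq:N2}).

(c) A path to $u$ that can be extended leads to a successor of $u$, by (\ref{eq:N1}). By (\ref{eq:compute}) and (\ref{eq:bounded}), applied to the set of successors of $u$, this gives
\[
\T\vdash P_u\to S_u\vee\bigvee_{v\sqsupset u}P_v.
\]
Now argue by converse well-founded induction on $u$, \emph{outside} $\T$. For each $v\sqsupset u$ we have $\T\vdash P_v\to S_v\vee U_v$, and hence $\T\vdash P_v\to U_u$ by transitivity. The disjunction rule gives $\T\vdash\bigvee_{v\sqsupset u}P_v\to U_u$, as required.

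(d) Reason in $\T$ and assume $S_u$. The path to $u$ has a last move, so $\Box\neg S_u$ by (\ref{eq:N1}). Also $\Box P_u$, by Lemma~\ref{lem:sigma}. Necessitation applied to (c) now gives $\Box U_u$.
\end{proof}

Put $p^*:=\bigvee\{S_u:\langle u,p\rangle\in E\}$, and extend this to an interpretation by $\Sigma$-recursion in $A$. We show by induction on $C$ that, for all $u\in W$,
\begin{equation}\label{eq:truth}
u\models C\ \Longrightarrow\ \T\vdash S_u\to C^*,
\qquad\quad
u\not\models C\ \Longrightarrow\ \T\vdash S_u\to\neg C^*.
\end{equation}
For variables use (a). The Boolean steps, finitary or infinitary, follow from the corresponding axioms and rules. If $u\models\Box D$, then $\T\vdash U_u\to D^*$ by the induction hypothesis and the disjunction rule. Hence $\T\vdash\Box U_u\to\Box D^*$, and (d) applies. If $u\not\models\Box D$, then $\T\vdash D^*\to\neg S_v$ for some $v\sqsupset u$. Hence $\T\vdash\Box D^*\to\Box\neg S_v$, and (b) applies.

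Finally, suppose that $\T\vdash B^*$. Then $\T\vdash\neg S_t$ by (\ref{eq:truth}), so $\T\vdash\Box\neg S_t$, and $\T\vdash\neg S_r$ by (b). Since $\T\vdash P_r$, item (c) gives $\T\vdash U_r$. Choose a $\sqsubset$-maximal $u$ such that $\T\vdash U_u$. By (d),
\[
\T\vdash\bigvee_{v\sqsupset u}\Box U_v.
\]
This is a $\Sigma[A]$-sentence, so it is true in $A$. Thus $\T\vdash U_v$ for some $v\sqsupset u$, contrary to the choice of $u$.
\end{proof}

\begin{remark}
Theorem 5.5 of \citet{MPS} allows an infinitary $\Sigma[A]$-definition of $e$. We do not need this below, and, as their Remark 4.14 indicates, it is no more general. Gandy's theorem provides a $\Sigma$-predicate $\mathsf{Sat}$ obeying Tarski's clauses for infinitary $\Sigma$-formulas. Induction on a $\Sigma[A]$-formula $\varphi(\vec x)$, with (\ref{eq:bounded}) at the infinitary connectives, gives $\T\vdash\varphi(\vec x)\leftrightarrow\mathsf{Sat}(\gn\varphi,\langle\vec x\rangle)$. The right-hand side is finitary.
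\end{remark}

An ordinal $\alpha$ is \emph{stable} if $L_\alpha$ is a $\Sigma_1$-elementary substructure of $L$; in this case $L_\alpha$ is admissible. We use the L\'evy--Shoenfield absoluteness theorem in the following form: if $a\in L$ has a transitive closure that is countable in $L$, then every true $\Sigma_1$ statement about $a$ holds in $L$ (\citealp{Sho}; \citealp{Lev}; see \citealp[Section V.8]{Bar}). When a formula of $\LA^\Box$ is used in $\SGL$, it stands for its negation normal form.

\begin{theorem}\label{thm:main}
Let $A=L_\alpha$, where $\alpha$ is stable and every ordinal below $\alpha$ is countable in $L$. Let $\T$ be a $\Sigma[A]$-sound $A$-theory extending $\KP[A]+V=L$, and let $B\in\LA^\Box$.
\begin{enumerate}
\item If $\HGL\vdash B$, then $\T\vdash B^*$ for every interpretation $(\cdot)^*$.
\item If $\SGL\nvdash B$, then $\T\nvdash B^*$ for some interpretation $(\cdot)^*$.
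\end{enumerate}
\end{theorem}
\begin{proof}
Item 1 is Theorem~\ref{thm:lower}. For item 2, Theorem~\ref{thm:complete} gives a $\GL$-model in which $B$ fails. Being conversely well-founded, it has a map $\rho$ into the ordinals such that $u\sqsubset v$ implies $\rho(v)<\rho(u)$. The existence of a transitive Kripke model with such a map and with a world falsifying $B$ is a $\Sigma_1$ statement about $B$, because satisfaction is witnessed by a table of truth values for the subformulas of $B$.

As $B\in L_\gamma$ for some $\gamma<\alpha$, its transitive closure is countable in $L$. So the statement holds in $L$ by absoluteness, and in $A$ by stability. Its witnesses in $A$ are witnesses in $V$, so $A$ contains a $\GL$-model in which $B$ fails. In $\KP+V=L$, the canonical enumeration of the constructible sets is a $\Sigma$-definable surjection from the ordinals onto the universe. Hence Theorem~\ref{thm:embed} applies.
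\end{proof}

\begin{remark}
The metatheory is that of \citet{MPS}. The proof of Theorem~\ref{thm:main} goes beyond $\KP$ only where theirs does: in the use of Axiom $\beta$ (Mostowski collapse) to obtain $\rho$, and in the appeal to absoluteness.
\end{remark}

\section{Appendix: the countability hypothesis}

A stable ordinal above $\omega_1^L$ can be countable; an example is $\omega_2^L$ after it has been collapsed by forcing. We show that the upper bound fails at every such ordinal, given enough propositional variables.

\begin{proposition}
Let $\alpha$ be a countable stable ordinal greater than $\kappa=\omega_1^L$, and let $A=L_\alpha$. Suppose that $A$ contains a family of distinct propositional variables $p_{n,\xi}$, for $n<\omega$ and $\xi<\kappa$. Then there are a $\Sigma[A]$-sound $A$-theory $\T$ extending $\KP[A]+V=L$ and a formula $B\in\LA^\Box$ such that $\SGL\nvdash B$, although $\T\vdash B^*$ for every interpretation.
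\end{proposition}
\begin{proof}
Let $\T$ be $\KP[A]+V=L$ together with the axiom that every function from $\gn\omega$ to $\gn\kappa$ is bounded below $\gn\kappa$. This theory is true in $A$, and so it is $\Sigma[A]$-sound. Put
\[
B:=\bigwedge_{n<\omega}\bigvee_{\xi<\kappa}\Box p_{n,\xi}\ \to\ \bigvee_{\eta<\kappa}\bigwedge_{n<\omega}\bigvee_{\xi<\eta}\Box p_{n,\xi}.
\]
In $V$ there is a surjection $g\colon\omega\to\kappa$. Take two worlds $t\sqsubset s$, and make $p_{n,\xi}$ true at $s$ iff $\xi=g(n)$. Then $B$ fails at $t$, so $\SGL\nvdash B$ by Theorem~\ref{thm:sound}.

Given an interpretation, let $F(n,\xi)=p_{n,\xi}^*$. To see that $F\in A$, define the variable-free formulas $c_a=\bigwedge\{c_b:b\in a\}$. One recovers $a$ from $c_a^*$ by $\Sigma$-recursion, so $F$ can be read off in $A$ from the sentence $\big(\bigwedge_{n,\xi}(c_{\langle n,\xi\rangle}\to p_{n,\xi})\big)^*$. By (\ref{eq:bounded}) and (\ref{eq:compute}), $B^*$ is equivalent in $\T$ to
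\[
\forall n\in\gn\omega\,\exists\xi\in\gn\kappa\;\Prv(\gn F(n,\xi))\ \to\ \exists\eta\in\gn\kappa\,\forall n\in\gn\omega\,\exists\xi\in\eta\;\Prv(\gn F(n,\xi)).
\]
Reason in $\T$ and assume the antecedent. For each $n$, select a suitable $\xi_n$ by taking the first witness in the enumeration of $L$, as in the definition of $N$. By $\Sigma$-replacement, $n\mapsto\xi_n$ is a set. The extra axiom bounds it by some $\eta\in\gn\kappa$, which proves the consequent.
\end{proof}

\end{document}
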